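\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Queue-size scaling of the maximum weight policy\\ under uniform traffic}
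\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an $n\times n$ input-queued switch with uniform Bernoulli traffic of
load $\rho=1-\veps$, scheduled by the maximum weight policy. Shah, Tsitsiklis
and Zhong [\textit{Queueing Syst.} \textbf{68} (2011) 375--384] asked whether
this policy keeps the expected number of packets at $O(n/\veps)$, up to
logarithmic factors. In heavy traffic, this was known only for
$\veps=O(n^{-a})$ with $a>4$.

In steady state, we prove the bound $n/\veps+20n^2\log(3n/\veps)$, for all $n$
and $\veps$ and for every way of breaking ties. This answers the question
affirmatively whenever $n\veps$ is at most polylogarithmic in $n$. At the
benchmark load $\rho=1-1/n$, it improves the bound for this policy from
$O(n^3)$ to $O(n^2\log n)$; every policy needs $\Omega(n^2)$.

For larger $\veps$, we prove a transient result. With a simple tie-breaking
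rule and an empty initial state, the expected backlog of the most congested
port is $O(\veps^{-1}\log n)$ at all times up to $\exp(c\sqrt{n\veps})$. Both
results rest on exponential drift inequalities for smoothed, norm-like
Lyapunov functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

We bound the number of packets that the maximum weight (MaxWeight) policy
keeps in a uniformly loaded input-queued switch, as a function of the number
of ports $n$ and the gap $\veps=1-\rho$. We obtain a steady-state bound, which
has the conjectured order when the gap is about $1/n$ or smaller, and a
transient tail bound, which has the conjectured order when the gap is larger.

The method comes from the work of Shah, Tsitsiklis and Zhong \cite{STZ14} on
$\alpha$-fair bandwidth sharing. They replace the usual polynomial Lyapunov
function by a smoothed norm. A smoothed norm has bounded gradient and small
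curvature, so its drift inequality yields exponential tails, as in
\cite{Hajek,BGT}. In \cite{STZ14} the network is fixed, and its size is
absorbed into the constants. Here the dependence on the size is the whole
question, and the norms have to be chosen accordingly.

\subsection{Background}

The MaxWeight policy serves, in each time slot, a matching of largest total
queue length. It does not use the arrival rates, and it is stable at every
load below one \cite{TE,MAW}. The quadratic Lyapunov function behind this fact
bounds the expected total queue size by $O(n^2/\veps)$. In the other
direction, under uniform traffic with $\rho\ge1/2$, every policy has an
expected total queue size of $\Omega(n/\veps)$. Shah, Tsitsiklis and Zhong
\cite{STZ11} posed the problem of closing this gap. They asked whether the
order $n/\veps$ is attained, up to logarithmic factors, by MaxWeight or by an
optimal policy.

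Most of the progress has come from specially designed policies. Batching gives
$O(n\veps^{-2}\log n)$ \cite{NMC}, and the emulation of a product-form network
gives $O(n/\veps+n^3)$ \cite{SWZ}. At $\veps=1/n$, all the upper bounds
mentioned so far are of order at least $n^3$, against a lower bound of order
$n^2$, and this load has served as a benchmark. For uniform traffic, refined
batching policies reduced the benchmark bound to $O(n^{5/2}\log n)$
\cite{STZ16}, $O(n^{7/3}\log n)$ \cite{XZ} and $O(n^{9/4}\log n)$ \cite{WS}.
Recently, Ameen and Wang \cite{AW} constructed, for each fixed $\delta>0$, a
policy that achieves $O(n\veps^{-1-\delta}\log(n/\veps))$.

Less is known about MaxWeight itself. The closest result is that of Maguluri
and Srikant \cite{MS}, who used the drift method of \cite{ES} to find the
exact heavy-traffic limit of the expected total queue size for fixed $n$. For
uniform traffic, their error estimate gives $O(n/\veps)$ when
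$\veps=O(n^{-a})$ for some $a>4$. The dependence of the error on $\veps$ was
made logarithmic in \cite{HVM}. At the opposite extreme, for fixed $\rho<1/2$,
the bound $O(n)$ holds for every policy that serves maximal matchings
\cite{Neely}. We know of no bound better than $O(n^3)$ for MaxWeight at the
benchmark load.

In the transient regime, maximal inequalities for MaxWeight appear in
\cite{STZ10}. Liang, Tang and Xu \cite{LTX} show, for general switched
networks and arrival processes, that the peak queue size grows logarithmically
in time once it passes a threshold determined by the capacity region.

\subsection{Our contributions}

For the steady-state regime, we show that the expected total queue size is at
most $n/\veps+20n^2\log(3n/\veps)$, however ties are broken. For uniform
traffic, this settles the MaxWeight question of \cite{STZ11} whenever $n\veps$
is at most polylogarithmic in $n$. At the benchmark load, the bound is also
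smaller than those of all the special policies listed above. It extends to
traffic that loads all ports equally and has all rates of order at least
$1/n$.

The last step of the proof uses the quadratic test function of \cite{MS}. The
new part is the treatment of idle ports. In \cite{MS} their effect is bounded
through the Euclidean distance from the state to a cone, at a cost of several
powers of $n$. We bound it by a single scalar, the amount by which the maximum
weight exceeds the weight of the mean arrivals, and we show that this scalar
is rarely larger than $O(n\log(n/\veps))$. For this purpose we regard
MaxWeight as a stochastic subgradient method. Logarithmic bounds for the last
iterate of such methods go back to \cite{SZ,HLPR}. The smoothing that we use,
by Moreau envelopes with a decreasing parameter, appears in recent work on
that subject \cite{GS,CR,Last}; see also \cite{CMZ} for exponential moments of
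Moreau envelopes.

For the transient regime, we break ties in favor of queues with at least two
packets, and then in favor of ports with large backlogs, the latter as in
\cite{MM}. We show that the largest port backlog has an exponential tail on
the scale $1/\veps$ for $\exp(c\sqrt{n\veps})$ time slots. The main
observation is that the arrivals of a single slot suffice to repair the
violations of Hall's condition among the most congested ports. This is in the
spirit of results on randomly perturbed graphs \cite{BFM}, and we count the
violations by the fingerprint method of \cite{KW,Sap}.

The horizon of the transient result is superpolynomial as soon as
$n\veps/\log^2n\to\infty$, so the two results overlap. The second one is
nevertheless not a steady-state result. For $\rho\ge1/2$ and $n\veps$ larger
than every power of $\log n$, we do not obtain the conjectured order in steady
state.

\subsection{Organization}

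Section \ref{sec:model} describes the model and Section \ref{sec:results}
states the results. Section \ref{sec:transient} contains the transient
analysis. The steady-state analysis, which can be read independently, consists
of drift inequalities in Section \ref{sec:drift}, a tail bound in Section
\ref{sec:tail}, and its application to the total queue size in Section
\ref{sec:mean}. Section \ref{sec:concl} discusses what is left open.

\section{Model and notation}\label{sec:model}

\subsection{Notation}

Bold letters denote $n\times n$ matrices, and $\bone$ is the matrix of all
ones. We write $\ip{\bx}{\by}=\sum_{i,j}x_{ij}y_{ij}$ and
$\|\bx\|^2=\ip{\bx}{\bx}$. A matching between inputs and outputs, not
necessarily perfect, is identified with its $0$--$1$ matrix. The convex hull
of the matchings is denoted by $\cP$; it consists of the nonnegative matrices
whose row and column sums are at most one. Logarithms are natural, and
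$n\ge2$ throughout.

\subsection{Switch model}

\paragraph{The model.}
There are $n$ inputs and $n$ outputs, together called \emph{ports}, and one
queue for each input--output pair. Let $\bQ(t)$ be the matrix of queue lengths
at the start of slot $t$, with $\bQ(0)=\mathbf{0}$. In slot $t$, a matching
$\bD(t)$ of nonempty queues is served, and then new packets arrive:
\[
\bQ(t+1)=\bQ(t)-\bD(t)+\bA(t).
\]
Let $\cF_t$ be the history up to and including the choice of $\bD(t)$. The
entries of $\bA(t)$ are Bernoulli variables with means $\lambda_{ij}$,
independent of each other and of $\cF_t$. We assume that $\blam=\rho\bnu$,
where $\bnu$ is doubly stochastic and $0<\rho<1$. The \emph{gap} is
$\veps=1-\rho$. The traffic is \emph{uniform} if $\bnu=\bone/n$.

The \emph{backlog} $B_v(t)$ of a port $v$ is the sum of the corresponding row
or column of $\bQ(t)$. We write
\[
\Delta(t)=\max_vB_v(t),\qquad T(t)=\sum_{i,j}Q_{ij}(t),\qquad
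\overline T=\limsup_{\tau\to\infty}\frac1\tau\sum_{t<\tau}\E[T(t)].
\]
A port is \emph{idle} in slot $t$ if $\bD(t)$ does not cover it, and $U_v(t)$
is the indicator of this event. The number of idle inputs, which equals the
number of idle outputs, is denoted by $U(t)$. If $A_v(t)$ is the number of
arrivals at port $v$, then
\begin{equation}\label{eq:port}
B_v(t+1)=B_v(t)+A_v(t)-1+U_v(t).
\end{equation}

\paragraph{The MaxWeight policy.}
A \emph{MaxWeight policy} chooses $\bD(t)$ so as to maximize the weight
$\ip{\bD(t)}{\bQ(t)}$. Ties may be broken using the history and additional
randomness. If the rule depends only on the current state and on fresh
randomness, then $\bQ(\cdot)$ is a positive recurrent Markov chain, and
$\overline T$ is the mean of $T$ under its stationary distribution.

\begin{definition}\label{df:refined}
A queue is \emph{long} if it holds at least two packets. A MaxWeight policy is
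\emph{refined} if, among the matchings of maximum weight, it first maximizes
the number of long queues served, and then the sum of the backlogs of the
ports covered. Any remaining ties are broken arbitrarily.
\end{definition}

A refined policy solves one assignment problem per slot, with lexicographic
weights, and does not need to know $\rho$.

\subsection{Constants and two standard estimates}

The symbols $c$, $C$, $c_1$, $C_1,\ldots$ denote positive absolute constants.
We have made no attempt to optimize them. Since $n\ge2$, a constant factor can
be absorbed into a factor $n^C$.

From $e^s\le1+s+s^2$ for $|s|\le1$, we have
\begin{equation}\label{eq:mgf}
\E\bigl[e^{s(A_v(t)-1)}\mid\cF_t\bigr]\le e^{\rho(e^s-1)-s}
\le e^{-\veps s+s^2},\qquad |s|\le1.
\end{equation}
Next, let $N$ count the arrivals, over some slots, to sets of queues that are
determined before the arrivals of the respective slots. If the conditional
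means of the counted arrivals add up to at most $\mu$ almost surely, then
successive conditioning gives $\E[e^N]\le e^{(e-1)\mu}$. Hence
\begin{equation}\label{eq:chernoff}
\PP(N\ge y)\le e^{2\mu-y}.
\end{equation}

\section{Summary of results}\label{sec:results}

\subsection{Transient regime}

\begin{theorem}\label{thm:transient}
Consider a switch with uniform traffic and $\rho\ge1/3$, under a refined
MaxWeight policy. There are absolute constants $c,C>0$ such that, for all
$t\ge0$ and $y\ge0$,
\[
\PP\bigl(\Delta(t)>y\bigr)\le
n^C\Bigl(e^{-c\veps y}+t\,e^{-c\sqrt{n\veps}}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:transient}
In the setting of Theorem \ref{thm:transient}, there are absolute constants
$c',C'>0$ such that, if $n\veps\ge C'\log^2n$ and
$t\le\exp(c'\sqrt{n\veps})$, then
\[
\E[\Delta(t)]\le\frac{C'\log n}{\veps}\qquad\text{and}\qquad
\E[T(t)]\le\frac{C'n\log n}{\veps}.
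\]
\end{corollary}

\subsection{Stationary regime}

Our main result holds for every tie-breaking rule. Uniform traffic corresponds
to $\gamma=1$.

\begin{theorem}\label{thm:main}
Suppose that $\nu_{ij}\ge\gamma/n$ for all $i,j$, where $0<\gamma\le1$. Under
any MaxWeight policy, and for all $n$ and $\veps$,
\[
\overline T\le\frac n\veps+\frac{20\,n^2}{\gamma}\log\frac{3n}{\veps}.
\]
\end{theorem}

Under uniform traffic, every policy has
$\overline T\ge\rho(n-\rho)/(2\veps)$, because the backlog of each input
dominates a single-server queue with the same arrivals; see \cite{STZ11,MS}.
Writing $\log(3n/\veps)=\log(3n^2)+\log(1/(n\veps))$, we obtain the following
consequences.

\begin{corollary}\label{cor:main}
Consider uniform traffic and any MaxWeight policy, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $n\veps=O(\log^kn)$ for a fixed $k\ge0$, then
$\overline T=O(n\veps^{-1}\log^{k+1}n)$. In particular,
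$\overline T=O(n^2\log n)$ at $\rho=1-1/n$.
\item[(ii)] If $n\veps\log n=O(1)$, then $\overline T=\Theta(n/\veps)$.
\item[(iii)] If $n\veps\log n\to0$, then $\overline T\le(1+o(1))n/\veps$,
which is within a factor $2+o(1)$ of the optimum over all policies.
\end{enumerate}
\end{corollary}

\section{Transient analysis}\label{sec:transient}

In this section the traffic is uniform, $\rho\ge1/3$, and the policy is
refined. We begin with a lemma on random graphs, and use it to restrict the
ports that can be idle. We then construct a norm-like function that this
restricted idleness can hardly increase.

\subsection{The key lemma}

For $0<\eta\le1/4$, fix a number $\delta=\delta(\eta)\in(0,\eta/16]$ such that
\begin{equation}\label{eq:delta}
3\delta+4\delta\log(1/\delta)\le\eta/100.
\end{equation}

\begin{lemma}\label{lm:hall}
Let $G$ be a simple bipartite graph on the ports, with maximum degree at most
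$k$, where $k\ge\delta^{-2}\log(n+1)$. Let $W$ be a set of at most $\eta n/4$
outputs, and let $X$ be the set of inputs that have at least $(1-\delta)k$
neighbors outside $W$. Add each missing edge to $G$ independently, with
probability $\rho/n$. With probability at least $1-ne^{-\eta k/200}$, every
$S\subseteq X$ with $|S|\le(1-\eta)n$ has at least $|S|$ neighbors outside $W$
in the resulting graph.
\end{lemma}

\begin{proof}
Let $N(S)$ be the set of neighbors of $S$ in $G$ that lie outside $W$. Call
$S\subseteq X$ \emph{deficient} if $|N(S)|<|S|\le(1-\eta)n$. Only deficient
sets can violate the conclusion. A deficient set of size $s$ has
$s>(1-\delta)k\ge k/2$, and by counting edges, $|N(S)|\ge(1-\delta)s$.

We first count the deficient sets of size $s$. Given such a set $S$, start
with $F=\varnothing$. As long as some input of $S$ has at least $\delta k$
neighbors in $N(S)\setminus N(F)$, add it to $F$. The final set satisfies
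$|F|\le s/(\delta k)$, so there are at most
$(n+1)^{s/(\delta k)}\le e^{\delta s}$ possibilities for it. Let $S'$ be the
set of all inputs with at least $(1-2\delta)k$ neighbors in $N(F)$. This set
is determined by $F$ and contains $S$. At most $ks$ edges meet $N(F)$, so
$|S'|\le s/(1-2\delta)\le(1+4\delta)s$. Thus $S$ is obtained by deleting at
most $4\delta s$ elements from a known set of size at most $2s$. The number of
ways to do so is at most
\[
\sum_{j\le4\delta s}\binom{2s}{j}\le\delta^{-4\delta s}(1+\delta)^{2s}.
\]
By \eqref{eq:delta}, there are at most $e^{\eta s/100}$ deficient sets of size
$s$.

Now fix one of them. At least $3\eta n/4$ outputs lie outside $N(S)\cup W$.
Each of them independently becomes a neighbor of $S$, with probability at
least $1-e^{-s/(3n)}\ge s/(4n)$. The number of new neighbors therefore has
mean $\mu\ge3\eta s/16\ge2\delta s$. By the Chernoff bound, it is less than
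$\delta s$ with probability at most $e^{-\mu/8}\le e^{-\eta s/50}$. Otherwise
$S$ has at least $s$ neighbors outside $W$. A union bound over the deficient
sets, and over $k/2<s\le n$, completes the proof.
\end{proof}

\subsection{Idle ports under a refined policy}

Define the absolute constants
\[
\eta_1=\tfrac14,\qquad\delta_1=\delta(\eta_1),\qquad
\eta_2=\delta_1/8,\qquad\delta_2=\delta(\eta_2),\qquad\zeta=\delta_2/100 .
\]

\begin{definition}\label{df:regular}
For $r=1,2$, a port $v$ is \emph{$r$-heavy} in slot $t$ if
$B_v(t)\ge(1-\delta_r/2)\Delta(t)$. The slot is \emph{regular} if:
\begin{enumerate}
\item[(R1)] for $r=1,2$ and each idle $r$-heavy port $v$, more than
$(1-\eta_r)n$ ports on the same side as $v$ have backlog at least $B_v(t)$;
\item[(R2)] the idle $1$-heavy ports, if there are any, are all on the same
side.
\end{enumerate}
\end{definition}

Let $K=\zeta\sqrt{n/\veps}$, and let $\sigma$ be the first time $t$ at which
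$\Delta(t)>K$.

\begin{lemma}\label{lm:regular}
There are absolute constants $c_1,C_1$ such that, for all integers $t,k\ge0$,
\[
\PP\bigl(t<\sigma,\ \Delta(t)=k,\ \text{slot $t$ is not regular}\bigr)
\le n^{C_1}e^{-c_1\veps k}.
\]
\end{lemma}

\begin{proof}
We may assume that $k\le K$. By increasing $C_1$, we may also assume that
$\veps k$ exceeds a large constant multiple of $\log n$. Then we may take
$t\ge1$, and we have $k\ge\delta_2^{-2}\log(n+1)$ and
$L:=\lfloor\zeta\veps k\rfloor\ge1$. Note that
\begin{equation}\label{eq:KL}
k\le K\le KL\le\zeta\veps K^2=\zeta^3n .
\end{equation}
We refer to the slots $t-2L,\ldots,t-1$ as the \emph{window}. At negative
times the switch is taken to be empty, with no arrivals.

\emph{Step 1: collisions are rare.} An arrival in slot $s$ is a
\emph{collision} if it joins a queue that is nonempty in $\bQ(s)-\bD(s)$. In a
slot $s<\sigma$, the conditional mean number of collisions at any port is at
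most $K/n$. Consider the following conditions.
\begin{enumerate}
\item[(a)] For every $\ell\ge L$, each port has fewer than $\ell/8$ collisions
in slots $t-\ell,\ldots,t-1$.
\item[(b)] Each port has at most $5L$ arrivals in the window.
\item[(c)] There are at most $\zeta n$ collisions in the window.
\item[(d)] If a port has at most $2k$ nonempty queues at time $t-2L$, then the
ports at the other ends of these queues have at most $\zeta k$ collisions in
total in the window.
\end{enumerate}
We apply \eqref{eq:chernoff}, counting only slots before $\sigma$. By
\eqref{eq:KL}, we can take $\mu=\zeta^3\ell$, $2L$, $2\zeta^3n$ and
$4\zeta^3k$, respectively. The probability that $t<\sigma$ and one of the four
conditions fails is therefore at most
\begin{equation}\label{eq:fail}
2n\sum_{\ell\ge L}e^{-\ell/10}+2ne^{-L}+e^{-\zeta n/2}+2ne^{-\zeta k/2}
\le Cn\,e^{-c\veps k}.
\end{equation}

\emph{Step 2: Hall's condition.} Let $W$ be the set of ports that have a
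collision in the window, and let $G$ be the graph of the nonempty queues of
$\bQ(t-1)-\bD(t-1)$. Condition on $\cF_{t-1}$ and on the arrivals of slot
$t-1$ to the edges of $G$. This determines both $G$ and $W$. The graph of the
nonempty queues of $\bQ(t)$ is then obtained from $G$ as in Lemma
\ref{lm:hall}. If $G$ has maximum degree at most $k$, and $W$ has at most
$\zeta n$ ports on each side, we apply that lemma to both sides of the switch,
with $\eta=\eta_1$ and with $\eta=\eta_2$. These two hypotheses hold whenever
$\Delta(t)=k$ and (c) holds. The four applications fail with total probability
at most $4ne^{-\eta_2k/200}$.

In view of \eqref{eq:fail}, it remains to prove a deterministic statement: if
$\Delta(t)=k$, conditions (a)--(d) hold, and the four applications succeed,
then slot $t$ is regular.

\emph{Step 3: long queues are recent.} In every slot, each long queue shares a
port with some long queue that is served, possibly itself. Otherwise we could
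add it to the matching and remove at most two queues of length one. This would
not lower the weight, and would serve more long queues.

Call $Z_{ij}=(Q_{ij}-1)^+$ the \emph{excess} of a queue. It increases by one
at each collision, decreases by one when the queue is served while long, and
does not change otherwise. We claim that for each
$\ell\in\{L,2L,4L,\ldots\}$, every queue has zero excess at some time in
$[t-2\ell,t-\ell]$. (The argument is of a kind familiar from switches with
speedup \cite{CKPS}.) The claim is clear when $2\ell\ge t$. Suppose that it
holds for $2\ell$. Then all excess present between times $t-2\ell$ and $t$
comes from collisions in slots $t-4\ell,\ldots,t-1$. By (a), there are fewer
than $\ell/2$ of these at each port. If $Z_{ij}$ were positive throughout
$[t-2\ell,t-\ell]$, at least $\ell$ units of excess would be removed at ports
$i$ and $j$ together, which is impossible. The claim follows by downward
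induction.

Taking $\ell=L$, we see that all excess at time $t$ comes from collisions in
the window. Thus both ports of each long queue are in $W$, and the total
excess at each port is at most $L$.

Consider a nonempty queue at a port $v$ at time $t$. If it had no arrival in
the window, then it is an edge of $G$, and it was nonempty at time $t-2L$.
Moreover, $B_v(t-2L)\le k+2L\le2k$, so (d) applies to $v$. By (b) and (d), the
number of neighbors of $v$ in $G$ that lie outside $W$ is at least
\begin{equation}\label{eq:degree}
B_v(t)-L-5L-\zeta k\ge B_v(t)-\delta_2k/2 .
\end{equation}
If $v$ is $r$-heavy, this number is at least $(1-\delta_r)k$.

\emph{Step 4: alternating paths.} Delete the ports of the long queues served
in slot $t$. Let $G'$ be the graph of nonempty queues on the remaining ports,
and let $M$ be the remaining part of $\bD(t)$. By Step 3, every queue of $G'$
has length one, and no port outside $W$ has been deleted. By Definition
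\ref{df:refined}, $M$ is a maximum-size matching of $G'$, and it covers the
largest total backlog among such matchings. Direct the edges of $M$ from
outputs to inputs, and the other edges of $G'$ from inputs to outputs.

Let $i$ be an idle $r$-heavy input, and let $I$ be the set of inputs reachable
from $i$, including $i$. Since there is no augmenting path, $M$ matches the
neighbors of $I$ in $G'$ bijectively to $I\setminus\{i\}$. Hence $I$ has fewer
than $|I|$ neighbors outside $W$. Switching $M$ along a path from $i$ to
$i'\in I$ covers $i$ in place of $i'$, so $B_{i'}(t)\ge B_i(t)$. In
particular, every input in $I$ is $r$-heavy. By \eqref{eq:degree} and Step 2,
we must have $|I|>(1-\eta_r)n$. The same argument applies to outputs, and (R1)
follows.

Finally, suppose that an input $i$ and an output $j$ are both idle and
$1$-heavy. We have just seen that more than $3n/4-1$ outputs are reachable
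from $i$. Symmetrically, $j$ is reachable from more than $3n/4$ outputs. These
two sets of outputs intersect, so there is a directed path from $i$ to $j$.
This is an augmenting path, a contradiction. Thus (R2) holds.
\end{proof}

\subsection{A drift inequality for the largest backlog}

In a regular slot, a very congested input may still be idle, provided that
most inputs are at least as congested. The largest backlog alone is therefore
not a suitable Lyapunov function. We use one smoothed maximum for each side of
the switch, and subtract a multiple of the average backlog. Let
$\theta=\veps/50$ and $\beta=1-\delta_1/4$, and define
\[
\Phi_1=\sum_{\text{inputs }v}e^{\theta B_v}
      +\sum_{\text{outputs }v}e^{\beta\theta B_v},\qquad
\Phi_2=\sum_{\text{inputs }v}e^{\beta\theta B_v}
      +\sum_{\text{outputs }v}e^{\theta B_v},
\]
\[
\Gamma=\frac1\theta\log\Phi_1+\frac1\theta\log\Phi_2-\frac{3T}{2n}.
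\]
We have $e^{\beta\theta\Delta}\le\Phi_r\le2ne^{\theta\Delta}$,
$T/n\le\Delta$ and $2\beta-3/2\ge0.4$. Therefore
\begin{equation}\label{eq:equiv}
0.4\,\Delta\le\Gamma\le2\Delta+\frac2\theta\log(2n).
\end{equation}

\begin{lemma}\label{lm:gamma}
In every slot, $\E[e^{\theta(\Gamma(t+1)-\Gamma(t))/3}\mid\cF_t]\le e$. If
slot $t$ is regular and
\begin{equation}\label{eq:large}
4n\,e^{-\theta\delta_2\Delta(t)/4}\le\veps/10,
\end{equation}
then this conditional expectation is at most $e^{-\theta\veps/20}$.
\end{lemma}

\begin{proof}
We omit the argument $t$. Let $\pi^r_v$ be the term of port $v$ in $\Phi_r$,
divided by $\Phi_r$, and let $u_r=\sum_v\pi^r_vU_v\le1$. By \eqref{eq:port}
and \eqref{eq:mgf},
\[
\E\Bigl[\frac{\Phi_r(t+1)}{\Phi_r}\Bigm|\cF_t\Bigr]
\le e^{-\beta\theta\veps+\theta^2}\bigl(1+(e^\theta-1)u_r\bigr)
\le\exp\bigl(-\beta\theta\veps+\theta^2+1.1\,\theta u_r\bigr).
\]
The arrivals at different inputs are independent, so \eqref{eq:mgf} also gives
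\[
\E\bigl[e^{-3\theta(T(t+1)-T)/(2n)}\mid\cF_t\bigr]
\le\exp\Bigl(\frac32\theta\veps+3\theta^2-\frac{3\theta U}{2n}\Bigr).
\]
We combine these three estimates by H\"older's inequality. Since
$5\theta^2=0.1\,\theta\veps$, we get
\begin{equation}\label{eq:holder}
\E\bigl[e^{\theta(\Gamma(t+1)-\Gamma)/3}\mid\cF_t\bigr]
\le\exp\Bigl\{\frac\theta3\Bigl(-0.3\,\veps+1.1(u_1+u_2)
-\frac{3U}{2n}\Bigr)\Bigr\}.
\end{equation}
This proves the first assertion.

Now let the slot be regular, and put $\omega=e^{-\theta\delta_2\Delta/4}$. By
(R2) and symmetry, we may assume that all idle $1$-heavy ports are inputs. A
port $v$ that is not $1$-heavy has $B_v\le\beta\Delta-\delta_1\Delta/4$, and
hence $\pi^1_v,\pi^2_v\le\omega$.

Let $v$ be an idle $1$-heavy input. By (R1) with $r=1$, we have
$\pi^1_v\le4/(3n)$. We claim that $\pi^2_v\le\omega$. If $v$ is not $2$-heavy,
then $\pi^2_v\le e^{-\beta\theta\delta_2\Delta/2}\le\omega$. If $v$ is
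$2$-heavy, then (R1) with $r=2$ gives
\[
T/n\ge(1-\eta_2)B_v=\beta B_v+\delta_1B_v/8 .
\]
Some output has backlog at least $T/n$, so
$\pi^2_v\le e^{-\theta\delta_1B_v/8}\le\omega$. This proves the claim.

Summing over the idle ports and using \eqref{eq:large}, we obtain
$u_1+u_2\le4U/(3n)+4n\omega\le4U/(3n)+\veps/10$. Since $1.1\cdot4/3<3/2$, the
exponent in \eqref{eq:holder} is at most
$-0.19\,\theta\veps/3\le-\theta\veps/20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
If $n\veps<1$, the bound is trivial for $c\le1$ and $C\ge2$. So let
$\veps\ge1/n$. Call a slot \emph{exceptional} if it is not regular or if
\eqref{eq:large} fails. The latter can happen only if
$\veps\Delta(t)=O(\log n)$. Hence Lemma \ref{lm:regular} gives, for all $t$
and $k$,
\[
\PP\bigl(t<\sigma,\ \Delta(t)=k,\ \text{slot $t$ is exceptional}\bigr)
\le n^{C_2}e^{-c_1\veps k}.
\]
Let $\alpha=\min\{\theta/3,c_1\veps/4\}$, which is a constant multiple of
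$\veps$. By Lemma \ref{lm:gamma} and Jensen's inequality,
$\E[e^{\alpha(\Gamma(t+1)-\Gamma(t))}\mid\cF_t]$ is always at most $e$, and is
at most $e^{-\alpha\veps/7}$ if the slot is not exceptional. By
\eqref{eq:equiv}, $e^{\alpha\Gamma}\le2ne^{2\alpha\Delta}$. Set
$m_t=\E[e^{\alpha\Gamma(t)};\,t\le\sigma]$. The event
$\{t+1\le\sigma\}=\{t<\sigma\}$ belongs to $\cF_t$, so
\[
m_{t+1}\le e^{-\alpha\veps/7}m_t
+2e\,n^{C_2+1}\sum_{k\ge0}e^{-c_1\veps k/2}.
\]
Since $m_0\le2n$ and $\veps\ge1/n$, iteration gives $m_t\le n^C$ for all $t$.
Markov's inequality and \eqref{eq:equiv} now yield
\[
\PP\bigl(\Delta(t)>y,\ t\le\sigma\bigr)\le n^Ce^{-0.4\alpha y}.
\]
Taking $y=K$, we get $\PP(\sigma=s)\le n^Ce^{-0.4\alpha K}$ for every $s$, and
so $\PP(\sigma<t)\le t\,n^Ce^{-0.4\alpha K}$. As $\alpha K$ is a constant
multiple of $\sqrt{n\veps}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transient}]
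We always have $\Delta(t)\le nt$. Integrating the tail bound, truncated at
one, over $0\le y\le nt$ gives
\[
\E[\Delta(t)]\le\frac{C\log n+1}{c\veps}+n^{C+1}t^2e^{-c\sqrt{n\veps}}.
\]
With $c'=c/4$ and $C'$ large, the last term is at most one. Finally,
$T\le n\Delta$.
\end{proof}

\section{MaxWeight policies: Two drift inequalities}\label{sec:drift}

We turn to the steady-state regime. From now on, ties are broken arbitrarily,
and $\bnu$ is any doubly stochastic matrix. Let $\cK=\cP-\blam$, and define
\[
f(\bx)=\max_{\by\in\cP}\ip{\by}{\bx},\qquad
h(\bx)=f(\bx)-\ip{\blam}{\bx}=\max_{\bg\in\cK}\ip{\bg}{\bx}.
\]
We call $h(\bQ(t))$ the \emph{weight surplus}. Under a MaxWeight policy,
\begin{equation}\label{eq:subgrad}
\ip{\bD(t)-\blam}{\bQ(t)}=h(\bQ(t)).
\end{equation}
Write $\bxi(t)=\bA(t)-\bD(t)$. The following estimate applies to the
second-order expansion of any smooth Lyapunov function.

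\begin{lemma}\label{lm:step}
Let $0<\theta\le1$, and let $\bg$ and $s\ge1$ be $\cF_t$-measurable. Then
\[
\E\Bigl[\exp\Bigl(\theta\ip{\bg}{\bA(t)-\blam}
+\frac{\theta\|\bxi(t)\|^2}{2s}\Bigr)\Bigm|\cF_t\Bigr]
\le\exp\Bigl(\frac{\theta^2\|\bg\|^2}{4}+\frac{2\theta n}{s}\Bigr).
\]
\end{lemma}

\begin{proof}
By independence and Hoeffding's lemma, the conditional mean of
$e^{2\theta\ip{\bg}{\bA(t)-\blam}}$ is at most $e^{\theta^2\|\bg\|^2/2}$.
Since $\|\bxi(t)\|^2\le n+\sum_{i,j}A_{ij}(t)$, the conditional mean of
$e^{\theta\|\bxi(t)\|^2/s}$ is at most
$\exp(\theta n/s+n(e^{\theta/s}-1))\le e^{3\theta n/s}$. Now apply the
Cauchy--Schwarz inequality.
\end{proof}

\subsection{A smoothed Euclidean norm}

We first need a rough bound that is uniform in time. We obtain it as in
\cite{STZ14,STZ10}, from the square root of the quadratic Lyapunov function.
Put $a=\veps/n$.

\begin{lemma}\label{lm:norm}
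For all $t$, we have $\E[e^{a\|\bQ(t)\|}]\le4a^{-2}e^{18n}$ and
$\E[\|\bQ(t)\|^2]\le529\,a^{-4}$.
\end{lemma}

\begin{proof}
Let $R=2n/a$ and $\Psi(\bx)=(R^2+\|\bx\|^2)^{1/2}$. Write $\bQ=\bQ(t)$ and
$\Psi=\Psi(\bQ)$. Both $\bnu$ and $\bone/n$ belong to $\cP$, so
\[
h(\bQ)\ge\veps f(\bQ)\ge\veps T(t)/n\ge a\|\bQ\|\ge a(\Psi-R).
\]
By the concavity of the square root and \eqref{eq:subgrad},
\[
\Psi(\bQ(t+1))-\Psi\le-\frac{h(\bQ)}{\Psi}
+\frac{\ip{\bQ}{\bA(t)-\blam}}{\Psi}+\frac{\|\bxi(t)\|^2}{2\Psi}.
\]
Lemma \ref{lm:step}, with $\theta=a$, $\bg=\bQ/\Psi$ and $s=\Psi$, gives
\[
\E\bigl[e^{a(\Psi(\bQ(t+1))-\Psi)}\mid\cF_t\bigr]
\le\exp\Bigl\{a^2\Bigl(-\frac34+\frac{2R}{\Psi}\Bigr)\Bigr\}.
\]
The exponent is at most $-a^2/2$ if $\Psi\ge8R$, and it is always at most
$5a^2/4\le aR$. Therefore
\[
\E[e^{a\Psi(\bQ(t+1))}]\le e^{-a^2/2}\,\E[e^{a\Psi(\bQ(t))}]+e^{9aR}.
\]
The first assertion follows by iteration, since $\Psi(\mathbf 0)=R$, $aR=2n$
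and $1-e^{-a^2/2}\ge a^2/4$. The function $(1+\log x)^2$ is concave on
$[1,\infty)$, so Jensen's inequality gives
\[
a^2\,\E[\|\bQ(t)\|^2]\le\bigl(1+\log4+2\log(1/a)+18n\bigr)^2\le(23/a)^2.
\qedhere
\]
\end{proof}

\subsection{A smoothed weight surplus}

The function $h$ is nonnegative, convex and positively homogeneous, but it is
not smooth. For $s\ge1$, consider its Moreau envelope, which we write in dual
form:
\begin{equation}\label{eq:hs}
h_s(\bx)=\max_{\bg\in\cK}\Bigl\{\ip{\bg}{\bx}-\frac s2\|\bg\|^2\Bigr\}.
\end{equation}
We have $\mathbf 0\in\cK$, and
$\|\by-\blam\|^2\le\|\by\|^2+\|\blam\|^2\le2n$ for $\by\in\cP$. Hence
\begin{equation}\label{eq:ends}
0\le h_s(\bx)\le\frac{\|\bx\|^2}{2s},\qquad h(\bx)\le h_1(\bx)+n.
\end{equation}
Thus the family $h_s$ connects the weight surplus, for small $s$, to the
Euclidean norm, for large $s$. The next lemma lets us increase $s$ by one for
each slot that we go back in time.

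\begin{lemma}\label{lm:moreau}
For all $s\ge1$ and $t\ge0$,
\[
\E\bigl[e^{h_s(\bQ(t+1))}\mid\cF_t\bigr]
\le\exp\Bigl(h_{s+1}(\bQ(t))+\frac{2n}{s}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\bx=\bQ(t)$, $\bd=\bD(t)-\blam$ and $\bz=\bA(t)-\blam$, so that
$\bxi=\bxi(t)=\bz-\bd$. Let $\bg$ be the maximizer in \eqref{eq:hs}. It
satisfies the optimality condition
\begin{equation}\label{eq:opt}
\ip{\bx-s\bg}{\bg'-\bg}\le0\qquad\text{for all }\bg'\in\cK.
\end{equation}
Consequently, for every $\bg'\in\cK$,
\[
\ip{\bg'}{\bx+\bxi}-\frac s2\|\bg'\|^2
\le h_s(\bx)+\ip{\bg}{\bxi}+\ip{\bg'-\bg}{\bxi}-\frac s2\|\bg'-\bg\|^2 .
\]
Maximizing over $\bg'$, we get
\[
h_s(\bx+\bxi)\le h_s(\bx)+\ip{\bg}{\bz}-\ip{\bg}{\bd}+\frac{\|\bxi\|^2}{2s}.
\]
By \eqref{eq:opt} with $\bg'=\bd$, and then \eqref{eq:subgrad}, we have
$s\ip{\bg}{\bd-\bg}\ge\ip{\bx}{\bd-\bg}\ge0$. Thus
$\ip{\bg}{\bd}\ge\|\bg\|^2$. Using $\bg$ in the definition of $h_{s+1}$ shows
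that $h_s(\bx)\le h_{s+1}(\bx)+\|\bg\|^2/2$. Altogether,
\[
h_s(\bx+\bxi)\le h_{s+1}(\bx)-\frac{\|\bg\|^2}{2}+\ip{\bg}{\bz}
+\frac{\|\bxi\|^2}{2s}.
\]
Apply Lemma \ref{lm:step} with $\theta=1$. The resulting term $\|\bg\|^2/4$ is
absorbed by $-\|\bg\|^2/2$.
\end{proof}

\section{Tail bound for the weight surplus}\label{sec:tail}

The usual quadratic argument shows that the weight surplus is $O(n)$ on
average. This is not sufficient for us, because we need its size in the slots
where ports are idle, and those slots may be rare. Let
\[
\Lambda=\log(3n/\veps)=\log(3/a)>1,\qquad H=18\,n\Lambda .
\]

\begin{theorem}\label{thm:surplus}
Under any MaxWeight policy, $\E[(h(\bQ(t))-H)^+]\le\veps/n$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $m=\lceil(3/a)^6\rceil$ and $\ell=\min\{m,t\}$. Then
$\sum_{s=1}^{\ell}1/s\le1+\log2+6\Lambda\le8\Lambda$. Applying Lemma
\ref{lm:moreau} successively with $s=1,\ldots,\ell$, we obtain
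\[
\E\bigl[e^{h_1(\bQ(t))}\mid\cF_{t-\ell}\bigr]\le e^{Y+16n\Lambda},
\qquad\text{where } Y=h_{\ell+1}(\bQ(t-\ell))\ge0.
\]
Hence the random variable $Z=h_1(\bQ(t))-Y-16n\Lambda$ satisfies
$\E[e^Z]\le1$, and so $\E[(Z-\Lambda)^+]\le e^{-\Lambda}=a/3$.

If $t\le m$, then $Y=0$. Otherwise, \eqref{eq:ends} and Lemma \ref{lm:norm}
give $\E[Y]\le529a^{-4}/(2m)\le a/2$. Finally,
$H\ge n+16n\Lambda+\Lambda$, so \eqref{eq:ends} implies that
\[
(h(\bQ(t))-H)^+\le(Z-\Lambda)^++Y .
\]
The right-hand side has mean at most $a=\veps/n$.
\end{proof}

\section{An application: The total queue size in steady state}\label{sec:mean}

The link between idleness and the weight surplus is an exchange argument.

\begin{lemma}\label{lm:exchange}
Suppose that $\nu_{ij}\ge\gamma/n$ for all $i,j$. If input $i$ and output $j$
are both idle in slot $t$, then
\[
B_i(t)+B_j(t)-\frac{T(t)}n\le\frac{h(\bQ(t))}{\gamma}.
\]
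\end{lemma}

\begin{proof}
We omit the argument $t$. A queue whose ports are both idle is empty, since
otherwise it could be added to the matching. Hence
\[
B_i+B_j=\sum_{(k,l)\,:\,D_{kl}=1}(Q_{il}+Q_{kj}).
\]
Replacing a served queue $(k,l)$ by $(i,l)$ and $(k,j)$ gives another
matching, so $Q_{il}+Q_{kj}\le Q_{kl}$. Therefore $B_i+B_j\le f(\bQ)$.

The matrix $\bnu-\gamma\bone/n$ belongs to $(1-\gamma)\cP$. It follows that
$\ip{\blam}{\bQ}\le\ip{\bnu}{\bQ}\le\gamma T/n+(1-\gamma)f(\bQ)$, that is,
$h(\bQ)\ge\gamma(f(\bQ)-T/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Following Maguluri and Srikant \cite{MS}, consider the quadratic form
\[
V(\bx)=\sum_i\Bigl(\sum_jx_{ij}\Bigr)^2+\sum_j\Bigl(\sum_ix_{ij}\Bigr)^2
-\frac1n\Bigl(\sum_{i,j}x_{ij}\Bigr)^2 .
\]
It is nonnegative, by the Cauchy--Schwarz inequality. We compute its drift,
again omitting the argument $t$. The matrix $\bA-\blam$ has independent
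centered entries, so
\[
\E[V(\bQ(t+1))\mid\cF_t]
=V(\bQ+\blam-\bD)+\Bigl(2-\frac1n\Bigr)\sum_{i,j}\lambda_{ij}(1-\lambda_{ij})
\le V(\bQ+\blam-\bD)+2n .
\]
The sum of the entries of $\blam-\bD$ at port $v$ is $U_v-\veps$, and the sum
of all its entries is $U-n\veps$. Expanding the squares and dropping the term
$-(U-n\veps)^2/n$, we get
\begin{equation}\label{eq:Vdrift}
V(\bQ+\blam-\bD)-V(\bQ)\le-2\veps T
+2\Bigl(\sum_vU_vB_v-\frac{UT}{n}\Bigr)+\sum_v(U_v-\veps)^2 .
\end{equation}

Pair the $U$ idle inputs with the $U$ idle outputs in any way. By Lemma
\ref{lm:exchange}, and since $U\le n$,
\[
\sum_vU_vB_v-\frac{UT}{n}\le\frac{U\,h(\bQ)}{\gamma}
\le\frac{HU+n\,(h(\bQ)-H)^+}{\gamma}.
\]
By Theorem \ref{thm:surplus}, the right-hand side has mean at most
$(H\,\E[U]+\veps)/\gamma$. The last sum in \eqref{eq:Vdrift} equals
$2(1-2\veps)U+2n\veps^2$.

It remains to average over time. By \eqref{eq:port},
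$\E[T(t+1)-T(t)]=\E[U(t)]-n\veps$, and $\E[T(t)]$ is bounded by Lemma
\ref{lm:norm}. Hence the time average of $\E[U(t)]$ converges to $n\veps$. We
sum the drift of $V$ over $t<\tau$, use $V\ge0$ and $V(\bQ(0))=0$, divide by
$\tau$, and let $\tau\to\infty$. This gives
\[
2\veps\overline T\le2n+\frac{2(Hn\veps+\veps)}{\gamma}+2n\veps(1-\veps).
\]
Consequently,
\[
\overline T\le\frac n\veps+\frac{18n^2\Lambda+1}{\gamma}+n
\le\frac n\veps+\frac{20n^2\Lambda}{\gamma}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

Under uniform traffic, and at loads $1-O(1/n)$, MaxWeight attains the optimal
order of the steady-state queue size up to one logarithmic factor, without
batching and without knowledge of the load. At smaller loads, a refined
version attains this order, up to the same factor, over a long initial period.
The two proofs follow the same plan. We identify what the policy guarantees
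about the backlogs of idle ports, and we choose a Lyapunov function that such
idleness cannot increase by much. Norm-like functions supply the exponential
estimates that make the guarantees usable in rare slots.

The main question left open is whether the horizon in Corollary
\ref{cor:transient} can be removed. Lemma \ref{lm:regular} needs most queues
to be empty, while Theorem \ref{thm:main} only bounds the average queue length
by $O(\log n)$ when $\veps\ge1/n$. We have not excluded that the switch, once
it reaches a state between these two levels, stays there for a very long time.
We also do not know whether the transient bound holds with uniformly random
tie-breaking, or whether the logarithm is needed at $\rho=1-1/n$.

\end{document}
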